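\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\setR}{\mathbb R}
\newcommand{\setC}{\mathbb C}
\newcommand{\CH}{\setC\mathcal{H}^{2}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{others}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title[Toroidal compactifications of complex-hyperbolic surfaces]
{Toroidal compactifications of complex-hyperbolic surfaces: ampleness
and nonpositive curvature by direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Di Cerbo, built on work of Hummel and Schroeder, states
that the toroidal compactification of a sufficiently deep cover of a
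cusped complex-hyperbolic surface has ample canonical bundle and admits
a Riemannian metric, but no K\"ahler metric, of nonpositive sectional
curvature. We give a short direct proof of the whole statement. Ampleness
comes from changing one convex function in the hyperbolic volume form,
and the Riemannian metric is written down explicitly. Neither the
classification of surfaces nor the Hummel--Schroeder theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CH$ be the complex hyperbolic plane and let $\Gamma\leq\PU(1,2)$
be a torsion-free nonuniform lattice. The surface $\CH/\Gamma$ has
finitely many cusps. When the parabolic elements of $\Gamma$ have no
rotational part, each cusp is a bundle of punctured discs over an
elliptic curve. Filling in the punctures produces a smooth compact
complex surface, the \emph{toroidal compactification}
$\overline{\CH/\Gamma}$. For arithmetic lattices this construction is
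found in \cite{AMRT}, and for general ones in \cite{HS,Mok}.

Hummel and Schroeder \cite{HS,Hummel} proved that these
compactifications carry Riemannian metrics of nonpositive curvature once
$\Gamma$ is replaced by a deep enough subgroup. Starting from such a
metric, Di Cerbo \cite{DiCerbo} showed that the canonical bundle is
ample. His argument uses the sign of the Gauss--Bonnet integrand, the
Kodaira--Enriques classification, the fundamental groups of elliptic
surfaces, and Nakai's criterion. He then deduced that no K\"ahler metric
has nonpositive sectional curvature.

Ampleness was later extended to higher dimensions by G. Di Cerbo and
L. F. Di Cerbo \cite{DD}, who rely on \cite{DiCerbo} for surfaces. Bakker
and Tsimerman \cite{BT} gave an effective criterion in every dimension,
using Lelong number estimates for curves in a cusp and Mumford's theory
of singular Hermitian metrics; see \cite{MY} for recent progress.
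K\"ahler metrics satisfying weaker curvature conditions were constructed
by Sarem \cite{Sarem}.

The aim of this note is a direct proof of the main result of
\cite{DiCerbo}.

\begin{main}[Di Cerbo, Hummel--Schroeder]\label{main}
Every torsion-free nonuniform lattice $\Gamma\leq\PU(1,2)$ contains a
finite set $\mathcal{F}'$ of parabolic isometries with the following
property. If $\Gamma'\lhd\Gamma$ has finite index and is disjoint from
$\mathcal{F}'$, then $\Mb=\overline{\CH/\Gamma'}$ is smooth, and
\begin{enumerate}
\item[(i)] $K_{\Mb}$ is ample, so that $\Mb$ is of general type;
\item[(ii)] $\Mb$ has a Riemannian metric of nonpositive sectional
curvature;
\item[(iii)] $\Mb$ has no K\"ahler metric of nonpositive sectional
curvature.
\end{enumerate}
\end{main}

Finiteness of the index is implicit in \cite{DiCerbo}, since $\Gamma'$
must be a lattice for $\Mb$ to be defined. Apart from textbook
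differential geometry, the proof uses only the classical description of
cusps and Kodaira's embedding theorem. In particular, (ii) is proved
rather than quoted, and (i) does not depend on it.

Several ideas come from earlier work. The depth condition under which we
prove (i) is the one in \cite{BT}. A remark in the arXiv version of that
paper suggests continuing the cusp potential approximately along a
tangent line, which yields a singular metric. We instead continue the
logarithm of the volume density by a decaying exponential. This yields a
smooth positive metric on $K_{\Mb}$ itself, so that no currents or
numerical criteria are needed. For (ii) we use the doubly warped ansatz
of \cite{HS}, whose curvature is known (compare \cite{Belegradek}), and
slow interpolation in the manner of \cite{GT,Minemyer}. Our choice of
warping functions reduces the curvature estimate to completing squares.
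The proof of (iii) is Di Cerbo's, with his coordinate computation after
Mostow and Siu \cite{MS} replaced by a one-line identity.

Section II describes the cusps, chooses $\mathcal{F}'$, and proves
ampleness. Section III constructs the Riemannian metric. Section IV
rules out K\"ahler metrics and completes the proof of
Theorem \ref{main}.

\section{Toroidal Compactifications and the Canonical Bundle}

We use the Siegel model, with its invariant metric $g_{0}$:
\begin{equation}\label{siegel}
\CH=\{(z,\zeta)\in\setC^{2}:\ u:=-2\re\zeta-|z|^{2}>0\},\qquad
g_{0}=\frac{|dz|^{2}}{u}+\frac{|\partial u|^{2}}{u^{2}}.
\end{equation}
Here $\partial u=-(d\zeta+\bar z\,dz)$, and $g_{0}$ is the complex
Hessian of $-\log u$. The horoballs centered at infinity are the sets
$\{u>\delta\}$. The holomorphic isometries preserving $u$ are
\[
(z,\zeta)\longmapsto
\bigl(\lambda z+\sigma,\ \zeta-\lambda\bar\sigma z-\tfrac12|\sigma|^{2}+it\bigr),
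\qquad |\lambda|=1,\ \sigma\in\setC,\ t\in\setR .
\]
Those with $\lambda=1$ form the Heisenberg group $N$. Its center consists
of the \emph{vertical translations}
$V_{t}(z,\zeta)=(z,\zeta+it)$. If two elements of $N$ translate $z$ by
$\sigma$ and $\tau$, their commutator is $V_{2\im(\sigma\bar\tau)}$. For
$\mu>0$, the dilation $(z,\zeta)\mapsto(\mu z,\mu^{2}\zeta)$ is an
isometry that multiplies $u$ by $\mu^{2}$ and conjugates $V_{t}$ to
$V_{\mu^{2}t}$.

We recall the structure of cusps from \cite{GR,Auslander}; see also the
summary in \cite[\S2]{Py}.

\begin{others}[Garland--Raghunathan, Auslander]\label{cusps}
A torsion-free nonuniform lattice $\Gamma\leq\PU(1,2)$ has a finite,
nonzero number of orbits of parabolic fixed points. There is a
$\Gamma$-invariant family of disjoint horoballs, one centered at each
such point, whose complement is compact modulo $\Gamma$. If one of these
points is placed at infinity, its stabilizer preserves $u$ and meets $N$
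in a lattice of $N$.
\end{others}

A lattice of $N$ meets the center in an infinite cyclic group and acts on
$z$ through a lattice $A\subset\setC$. Suppose that the stabilizer of a
cusp is contained in $N$. After a dilation, its vertical translations are
generated by $V_{2\pi}$; we call such coordinates \emph{normalized}.
Dividing by $V_{2\pi}$ amounts to passing to $w=e^{\zeta}$, and
\begin{equation}\label{norm}
e^{-u}=|w|^{2}e^{|z|^{2}}.
\end{equation}
The remaining action, by maps
$(z,w)\mapsto(z+\sigma,e^{-\bar\sigma z-|\sigma|^{2}/2+it}w)$ with
$\sigma\in A$, extends freely and properly to $w=0$. The toroidal
compactification adds the elliptic curve $\{w=0\}/A$ to the cusp, with
$(z,w)$ as local holomorphic coordinates.

\begin{definition}
Let $M$ be a noncompact finite-volume quotient of $\CH$ by a torsion-free
lattice, and let $\delta>0$. We call $M$ \emph{$\delta$-deep} if each
cusp stabilizer lies in its Heisenberg group and, in normalized
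coordinates, the quotients of the horoballs $\{u>\delta\}$ by these
stabilizers embed disjointly in $M$.
\end{definition}

The compactification $\Mb$ of such an $M$ is smooth. The next
proposition is a form of the results of \cite{Hummel,HS} on finite
covers.

\begin{proposition}\label{deep}
Let $\Gamma$ be as in Theorem \ref{main} and let $\delta>0$. There is a
finite set $\mathcal{F}'\subset\Gamma$ of parabolic isometries such that
$\CH/\Gamma'$ is $\delta$-deep for every finite-index normal subgroup
$\Gamma'$ disjoint from $\mathcal{F}'$.
\end{proposition}

\begin{proof}
Place a parabolic fixed point at infinity, and dilate so that its
horoball from Theorem \ref{cusps} is $\{u>1\}$. Choose
$S,T\in\Gamma\cap N$ translating $z$ by $\sigma,\tau$ with
$s=2\im(\sigma\bar\tau)>0$. Put into $\mathcal{F}'$ the finitely many
$V_{t}\in\Gamma$ with
\[
0<t\leq\max(4s,\,2\pi/\delta).
\]
Do this for one point in each $\Gamma$-orbit of parabolic fixed points.
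Since $\Gamma'$ is normal, it suffices to examine $\Gamma'$ at these
points.

Suppose that $\gamma\in\Gamma'$ fixes infinity and has $\lambda\neq1$.
Then $[\gamma,S]$ and $[\gamma,T]$ lie in $\Gamma'\cap N$ and translate
$z$ by $(\lambda-1)\sigma$ and $(\lambda-1)\tau$. Their commutator
$V_{|\lambda-1|^{2}s}$ lies in $\Gamma'\cap\mathcal{F}'$, which is
impossible. So the stabilizer in $\Gamma'$ is contained in $N$. Its
vertical translations are generated by some $V_{\ell}$ with
$\ell>2\pi/\delta$. In coordinates normalized for $\Gamma'$, the chosen
horoball becomes $\{u>2\pi/\ell\}$, which contains $\{u>\delta\}$.
\end{proof}

A smooth volume form on a compact complex surface is written
$e^{\varphi}dV$ in local holomorphic coordinates $(z,w)$, with $dV$ the
Euclidean volume form. Setting $|dz\wedge dw|^{2}=e^{-\varphi}$ defines a
Hermitian metric on the canonical bundle with curvature
$i\partial\bar\partial\varphi$. By Kodaira's embedding theorem
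\cite[Ch.~1, \S4]{GH}, the canonical bundle is ample if the functions
$\varphi$ are strictly plurisubharmonic.

\begin{theorem}\label{ample}
If $M$ is $\delta$-deep for some $\delta<3$, then $K_{\Mb}$ is ample.
\end{theorem}

\begin{proof}
By \eqref{siegel}, the volume form of $g_{0}$ has $\varphi=-3\log u$ in
the coordinates $(z,\zeta)$. The complex Hessian of $\varphi$ is
$3g_{0}>0$, so we only have to modify this volume form in the cusps. By
\eqref{norm}, in the coordinates $(z,w)$ it has
\[
\varphi=-3\log u-\log|w|^{2}=|z|^{2}+(u-3\log u).
\]
Fix $\delta_{1}\in(\delta,3)$. The function $u-3\log u$ is strictly
convex and has negative slope at $\delta_{1}$. Hence there is a smooth
$f$ on $(0,\infty)$ with $f''>0$ such that
\[
f(u)=u-3\log u\ \text{ for }u\leq\delta_{1},\qquad
f(u)=c+e^{-u}\ \text{ for large }u,
\]
where $c$ is a constant. Indeed, join $1-3/u$ to $-e^{-u}$ by a function
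with positive derivative, and integrate. Note that $f'<0$.

In each cusp replace $\varphi$ by $|z|^{2}+f(u)$. This multiplies the
volume form by a function of $u$ that equals $1$ for $u\leq\delta_{1}$,
so the result is a volume form on $M$. The complex Hessian of the new
$\varphi$ is
\[
(1-f')\,|dz|^{2}+f''\,|\partial u|^{2}>0 .
\]
Near $w=0$ we have $\varphi=c+|z|^{2}+|w|^{2}e^{|z|^{2}}$. This is smooth
across $w=0$, where its complex Hessian is
$|dz|^{2}+e^{|z|^{2}}|dw|^{2}>0$. Kodaira's theorem now applies to $\Mb$.
\end{proof}

\section{Closing the Cusps with Nonpositive Curvature}

In a normalized cusp write $z=x+iy$, and put
\[
\alpha=x\,dy-y\,dx,\qquad \theta=-\im\partial u=d\arg w+\alpha .
\]
The form $\theta$ is $N$-invariant and $d\theta=2\,dx\wedge dy$. We
consider $N$-invariant metrics
\begin{equation}\label{ansatz}
g=dr^{2}+v(r)^{2}\theta^{2}+h(r)^{2}|dz|^{2},
\end{equation}
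where $r$ is a function of $u$ and $v,h$ are positive. Since
$|\partial u|^{2}=\frac14du^{2}+\theta^{2}$, the metric $g_{0}$ is the
case
\begin{equation}\label{hyp}
u=4e^{-2r},\qquad v=\tfrac14e^{2r},\qquad h=\tfrac12e^{r}.
\end{equation}

To compute the curvature of \eqref{ansatz}, set
\[
a=v'/v,\qquad b=h'/h,\qquad q=v/h^{2},\qquad m=q(a-b),
\]
so that $q'=q(a-2b)$. Take the orthonormal coframe
$(e^{0},e^{1},e^{2},e^{3})=(dr,v\theta,h\,dx,h\,dy)$ and write
$e^{ij}=e^{i}\wedge e^{j}$. Then
\[
de^{0}=0,\qquad de^{1}=ae^{01}+2qe^{23},\qquad
de^{2}=be^{02},\qquad de^{3}=be^{03}.
\]
The skew-symmetric solution of $de^{i}=-\sum_{j}\omega_{ij}\wedge e^{j}$
is
\begin{align*}
\omega_{01}&=-ae^{1},&\omega_{02}&=-be^{2},&\omega_{03}&=-be^{3},\\
\omega_{23}&=-qe^{1},&\omega_{13}&=-qe^{2},&\omega_{12}&=qe^{3}.
\end{align*}
The curvature forms
$\Omega_{ij}=d\omega_{ij}+\sum_{k}\omega_{ik}\wedge\omega_{kj}$ are
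therefore
\begin{align*}
-\Omega_{01}&=(a'+a^{2})e^{01}+2me^{23},&
-\Omega_{23}&=(b^{2}+3q^{2})e^{23}+2me^{01},\\
-\Omega_{02}&=(b'+b^{2})e^{02}+me^{13},&
-\Omega_{13}&=(ab-q^{2})e^{13}+me^{02},\\
-\Omega_{03}&=(b'+b^{2})e^{03}-me^{12},&
-\Omega_{12}&=(ab-q^{2})e^{12}-me^{03}.
\end{align*}
For orthonormal vectors $X,Y$, the numbers $p_{ij}=e^{ij}(X,Y)$ satisfy
$\sum_{i<j}p_{ij}^{2}=1$ and the Pl\"ucker relation
\begin{equation}\label{plucker}
p_{01}p_{23}=p_{02}p_{13}-p_{03}p_{12}.
\end{equation}
Hence the sectional curvature $\kappa=\sum_{i<j}p_{ij}\Omega_{ij}(X,Y)$
of their plane is given by
\begin{equation}\label{sec}
\begin{split}
-\kappa={}&(a'+a^{2})p_{01}^{2}+(b^{2}+3q^{2})p_{23}^{2}+6m\,p_{01}p_{23}\\
&+(b'+b^{2})(p_{02}^{2}+p_{03}^{2})+(ab-q^{2})(p_{12}^{2}+p_{13}^{2}).
\end{split}
\end{equation}

\begin{theorem}\label{riemann}
There is a universal constant $\delta_{0}\in(0,3)$ such that $\Mb$ has a
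Riemannian metric of nonpositive sectional curvature whenever $M$ is
$\delta_{0}$-deep.
\end{theorem}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. For $R\geq1$ and $r>0$ put
\[
v=\tfrac14e^{2r}\,(1-e^{-4r})^{\chi(r/R)},\qquad
h=\tfrac12e^{r}\,(2+2e^{-2r})^{\chi(r/R)}.
\]
For $r\geq2R$ these are the functions in \eqref{hyp}. For all $r>0$ we
have $q=(\frac14\tanh r)^{\chi(r/R)}\in(0,1]$.

For $r\leq R$ we have $v=\sinh r\cosh r$ and $h=2\cosh r$. Thus
$a=\tanh r+\coth r$ and $b=\tanh r$, which give
\[
a'+a^{2}=4,\qquad b'+b^{2}=1,\qquad
ab-q^{2}=1+\tfrac{15}{16}\tanh^{2}r,\qquad m=\tfrac14 .
\]
By \eqref{sec} and \eqref{plucker},
\[
-\kappa\geq p_{02}^{2}+p_{03}^{2}+p_{12}^{2}+p_{13}^{2}
+\tfrac32(p_{02}p_{13}-p_{03}p_{12})\geq0 .
\]

For $r\geq R$, the functions $\log(1-e^{-4r})$ and $\log(2+2e^{-2r})$ are
uniformly bounded. Their first two derivatives, and those of $\chi(r/R)$,
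are $O(1/R)$. So $a-2$, $b-1$, $a'$, $b'$ and $m-q$ are all $O(1/R)$,
uniformly in $r$. Using $\sum_{i<j}p_{ij}^{2}=1$, formula \eqref{sec}
becomes
\[
-\kappa=1+3(p_{01}+qp_{23})^{2}+(1-q^{2})(p_{12}^{2}+p_{13}^{2})+O(1/R).
\]
Fix $R$ so large that this is always positive, and let
$\delta_{0}=2e^{-4R}$.

It remains to place $g$ on $\Mb$. Choose a decreasing diffeomorphism
$u\mapsto r$ of $(0,\infty)$ with $u=4e^{-2r}$ for $u\leq1$ and
$r=e^{-u/2}$ for $u\geq2$. This is possible because $e^{-1}<\log2$. Then
$g$ descends to each cusp $\{u>\delta_{0}\}$ and equals $g_{0}$ where
$u\leq2\delta_{0}$. Extending it by $g_{0}$ gives a smooth metric of
nonpositive curvature on $M$.

Near $w=0$, use the smooth coordinates $z$ and $\xi=we^{|z|^{2}/2}$. By
\eqref{norm} we have $|\xi|=r$, and so
\[
dr^{2}+r^{2}\theta^{2}=|d\xi+i\xi\alpha|^{2},\qquad
r^{2}\theta=\im(\bar\xi\,d\xi)+|\xi|^{2}\alpha .
\]
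Both expressions are smooth at $\xi=0$. Writing
$\sinh^{2}r\cosh^{2}r=r^{2}+r^{4}F(r^{2})$ with $F$ entire, we find
\[
g=|d\xi+i\xi\alpha|^{2}+F(|\xi|^{2})\,(r^{2}\theta)^{2}
+4\cosh^{2}(|\xi|)\,|dz|^{2}.
\]
Since $\cosh$ is even, this tensor is smooth. At $\xi=0$ it equals
$|d\xi|^{2}+4|dz|^{2}$. Hence $g$ extends to a Riemannian metric on
$\Mb$, whose curvature is nonpositive by continuity.
\end{proof}

\section{Examples without Nonpositively Curved K\"ahler Metrics}

View the curvature tensor of a K\"ahler surface as a symmetric bilinear
form $\mathcal{R}$ on $2$-vectors, signed so that
$\mathcal{R}(X\wedge Y,X\wedge Y)$ is the sectional curvature when $X,Y$
are orthonormal. For an orthonormal frame $X,JX,Y,JY$, put
\[
H(X)=\mathcal{R}(X\wedge JX,X\wedge JX),\qquad
B=\mathcal{R}(X\wedge JX,Y\wedge JY).
\]
Then $\Ric(X,X)=H(X)+B$. Since $\mathcal{R}$ is invariant under $J$ in
each argument, $X\wedge JY-Y\wedge JX$ lies in its kernel. Now
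\[
(X+tY)\wedge(JX-tJY)=X\wedge JX-t^{2}\,Y\wedge JY-t\,(X\wedge JY-Y\wedge JX).
\]
If the sectional curvature is nonpositive, it follows that
\begin{equation}\label{ms}
H(X)-2t^{2}B+t^{4}H(Y)\leq0\qquad\text{for all }t\in\setR .
\end{equation}

\begin{proposition}\label{kahler}
Let $S$ be a compact complex surface with ample canonical bundle that
contains a smooth elliptic curve $\Sigma$. Then $S$ has no K\"ahler
metric of nonpositive sectional curvature.
\end{proposition}

\begin{proof}
Suppose that it has one, and let $X$ be a unit vector tangent to
$\Sigma$. A complex curve is minimal, so by the Gauss equation the
Gaussian curvature of $\Sigma$ is at most $H(X)\leq0$. By Gauss--Bonnet
its integral vanishes. Hence $H(X)=0$ at every point of $\Sigma$.
Dividing \eqref{ms} by $t^{2}$ and letting $t\to0$ gives
$\Ric(X,X)=B\geq0$. Therefore
\[
K_{S}\cdot\Sigma=-\frac{1}{2\pi}\int_{\Sigma}\Ric(X,X)\,dA\leq0,
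\]
which is impossible for an ample $K_{S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathcal{F}'$ from Proposition \ref{deep} with $\delta=\delta_{0}$.
Then $M=\CH/\Gamma'$ is $\delta_{0}$-deep, and $\Mb$ is smooth.
Theorem \ref{ample} gives (i) and Theorem \ref{riemann} gives (ii).
Proposition \ref{kahler}, applied to a boundary curve of $\Mb$, gives
(iii).
\end{proof}

Since $\Gamma$ is finitely generated and linear, it is residually finite
by Mal'cev's theorem. Subgroups $\Gamma'$ as in Theorem \ref{main}
therefore exist, with arbitrarily large index.

\end{document}
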